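\documentclass[10pt]{llncs}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\SR}{\textsc{Stable Roommates}}
\newcommand{\algoHM}{\textup{HM-Repair}}
\newcommand{\algoSR}{\textup{SR-Repair}}
\newcommand{\sq}{\sqsubseteq}

\begin{document}

\title{Returning to the core of a housing market:\\ Who can be kept from losing?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Schlotter, Bir\'o and Fleiner proved that the core of a Shapley--Scarf housing market respects improvement: if the house of one agent becomes more attractive, then some new core allocation treats her at least as well as a given old one.
We strengthen the conclusion of this theorem and remove its hypothesis.
For \emph{every} allocation~$X$ outside the core, there is a core allocation in which \emph{all agents of some cycle blocking~$X$} keep their house from~$X$ or get a better one.
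This holds for partially ordered preferences, and such an allocation can be found in linear time.
It follows that the core respects improvement by groups, and that it offers a guarantee after arbitrary changes of preferences.
We show that the result is best possible, by determining exactly which patterns of winners and losers can be forced for a given graph of blocking cycles.
We also prove an analog for \SR{}, including instances without a stable matching.
\end{abstract}

\section{Introduction.}

In the housing markets of Shapley and Scarf~\cite{SS}, each agent owns one house, and houses change hands without payments. An allocation is in the \emph{core} if no group of agents could all obtain better houses by exchanging their own houses along a cycle. The Top Trading Cycles (TTC) algorithm always finds a core allocation, but the core may contain many others. This freedom matters in kidney exchange, where a clearinghouse has goals beyond the preferences of the patients~\cite{BKKV}.

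Suppose that a core allocation~$X$ has been announced, and then the preferences change so that $X$ is blocked. The clearinghouse has to return to the core, and some agents may lose in the process. We say that a new allocation \emph{protects} an agent if it gives her either the house she had in~$X$ or one that she prefers. Schlotter, Bir\'o and Fleiner~\cite[Theorem~2]{SBF} proved that if the only change is that the house of a single agent~$p$ has become more attractive, then $p$ can be protected. Thus a patient need not regret bringing a better donor, as long as nothing else happens in the market. This leaves the following questions.
\begin{itemize}
\item[$\bullet$] Q1: Can anyone besides $p$ be protected at the same time, for instance an agent who has come to like $p$'s house?
\item[$\bullet$] Q2: What can be promised if several houses improve at once, or if preferences change arbitrarily?
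\item[$\bullet$] Q3: What is the strongest guarantee of this kind?
\end{itemize}

\subsection{Our contribution.}

Our main result, Theorem~\ref{thm:main}, makes no assumption about where $X$ comes from.

\begin{quote}
\emph{If an allocation is not in the core, then some core allocation protects every agent of one of its blocking cycles, and makes at least one of them strictly better off.}
\end{quote}

As in~\cite{SBF}, preferences may be partial orders and the proof is a linear-time algorithm. After an improvement of $p$'s house, all blocking cycles pass through~$p$, so the theorem of~\cite{SBF} follows at once. We also get a positive answer to Q1, since a whole cycle through~$p$ is protected.

Corollaries~\ref{cor:change} and~\ref{cor:group} answer Q2. After any change that pushes $X$ out of the core, we can protect both an agent who has come to envy a house and the owner of that house. If a group of agents improve their houses, then one of them can be protected. If the improved houses end up equally good, then all of them can. Moreover, no coalition can misreport so that each member does better than in every true core allocation (Corollary~\ref{cor:manip}).

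One might hope to make the whole cycle \emph{strictly} better off, to choose the cycle, or to protect several cycles. All of this is impossible. Theorem~\ref{thm:exact} answers Q3 by characterizing, for every digraph of blocking cycles, the patterns of winners and losers that the core can force. They are precisely the patterns allowed by Theorem~\ref{thm:main} and by the definition of the core. Transitivity of the preferences cannot be relaxed to acyclicity either (Proposition~\ref{prop:acyclic}).

Finally, Theorem~\ref{thm:SR} gives the analogous result for \SR{} with strict preferences. It extends \cite[Theorem~4]{SBF}, which treats a change in a single preference list and gives no guarantee if the new instance has no stable matching.

\subsection{Related work.}

Respecting improvement was introduced by Balinski and S\"onmez~\cite{BS} for student placement. Bir\'o et al.~\cite{BKKV} established it for the strict core and the competitive allocations of housing markets, and Schlotter et al.~\cite{SBF} for the core. Since then, Schlotter and Mendoza-Cadena~\cite{SM} have proved it for the strict core under partial orders. Klaus, Klijn and Sethuraman~\cite{KKS} used it to characterize TTC, and Ehlers~\cite{Ehlers} derived it for a class of strategy-proof rules that includes TTC with fixed tie-breaking. These later results concern other solution concepts. For the core, we know of no result stronger than that of~\cite{SBF}.

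The form of our main statement comes from two-sided markets. Demange, Gale and Sotomayor~\cite{DGS} (see also~\cite[Chapter~3]{RS}) showed that an unstable, individually rational marriage has a blocking pair whose members both weakly prefer some stable matching. Demange~\cite{Demange} studied such ``strong stability'' of cores in general, and used it to derive non-manipulability for optimistic agents; Corollary~\ref{cor:manip} follows her reasoning. To our knowledge, the property had not been established for the core of housing markets or for roommates. Under strict preferences, the TTC allocation is known to dominate every other allocation through a \emph{weakly} blocking coalition~\cite{RP}. Such a coalition need not contain a blocking cycle, and indeed TTC may fail to protect any blocking cycle (Example~\ref{ex}).

Our algorithm borrows two moves from algorithm HM-Improve of~\cite{SBF}: a vacated house is passed to an agent who envies it, and the owner of a house that nobody envies is set aside. The new ingredients are to perform these moves along closed cycles, so that no agent plays a special role, and to read off the protected cycle from the last round. For roommates we use Irving's rotations~\cite{Irving} and Tan's stable partitions~\cite{Tan}.

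\subsection{Organization.}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the main theorem, its consequences and its proof. Section~\ref{sec:limits} shows that the theorem is optimal, Section~\ref{sec:SR} treats \SR{}, and Section~\ref{sec:summary} concludes.

\section{Preliminaries.}
\label{sec:prelim}

\subsection{Preferences as partial orders.}

Let $N$ be a finite set of agents; we name each house after its owner. The preferences of agent~$a$ form an irreflexive and transitive relation $\prec_a$ on~$N$, where $b \prec_a c$ means that $a$ prefers $c$ to~$b$. We write $b \sq_a c$ if $b=c$ or $b \prec_a c$. Agent~$a$ \emph{rates $b$ at least as high as}~$c$ if $y \prec_a c$ implies $y \prec_a b$ for every house~$y$; for weak orders this is just weak preference. A house~$b$ is \emph{acceptable} to~$a$ unless $b \prec_a a$. We describe a strict (that is, linear) order by listing, best first, the houses that the agent prefers to her own.

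\subsection{Housing markets.}

A \emph{housing market} is a pair $H=(N,\{\prec_a\}_{a\in N})$. An \emph{assignment} is a permutation $X$ of~$N$, giving house $X(a)$ to agent~$a$. It is an \emph{allocation} if every agent receives an acceptable house. Agent~$a$ \emph{envies} house~$b$ under~$X$ if $X(a) \prec_a b$, and these pairs $(a,b)$ are the arcs of the \emph{envy graph} of~$X$. A \emph{blocking cycle} for~$X$ is a directed cycle~$C$ in the envy graph, possibly a loop; $C(a)$ denotes the successor of~$a$ on~$C$. The \emph{core} consists of the assignments without a blocking cycle. These are allocations, because an unacceptable house creates a loop.

Given $X$, an assignment $X'$ \emph{protects} agent~$a$ if $X(a) \sq_a X'(a)$. We say that $a$ \emph{gains} if $X(a) \prec_a X'(a)$, and \emph{loses} if $X'(a) \prec_a X(a)$.

As in~\cite{SBF}, each $\prec_a$ is given by its Hasse diagram on the set $L(a)$ of houses acceptable to~$a$, with arcs directed towards better houses, and $|H|$ is the total size of these diagrams. If the input assignment $X$ gives $a$ an unacceptable house, we add to $L(a)$ all houses $b$ with $X(a)\sq_a b$. In either case, $b\in L(a)$ and $b\prec_a c$ imply $c\in L(a)$.

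\section{Protecting a blocking cycle in housing markets.}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $X$ be an assignment that is not in the core of the housing market~$H$. Then there are a core allocation~$X'$, a set $W$ of agents, and a blocking cycle $C$ for~$X$ such that
\begin{itemize}
\item[(i)] $X'$ protects every agent of~$W$, all agents on $C$ belong to~$W$, and at least one agent on $C$ gains;
\item[(ii)] $X'(W)=W$, and under $X'$ no agent of $W$ envies a house outside~$W$;
\item[(iii)] if an agent $a$ on $C$ rates a house $b$ at least as high as $C(a)$, then $b\in W$.
\end{itemize}
Given $H$ and $X$, one can find $X'$, $W$ and $C$ in $O(|H|)$ time.
\end{theorem}

Before the proof we derive the consequences for changing preferences. Let $H'=(N,\{\prec'_a\}_{a\in N})$ be a second market on the same agents. Protection by an allocation of $H'$ is always measured by the preferences in~$H'$.

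\begin{corollary}
\label{cor:change}
Let $X$ be in the core of~$H$, and let $H'$ be arbitrary. Either $X$ is in the core of~$H'$, or there are agents $q$ and~$p$ such that $q$ envies $p$ under $X$ in~$H'$ but not in~$H$, and some core allocation of $H'$ protects both $q$ and~$p$.
\end{corollary}

\begin{proof}
If $X$ is blocked in $H'$, apply Theorem~\ref{thm:main} to $H'$ and~$X$. The cycle $C$ does not block $X$ in~$H$, so one of its arcs $(q,p)$ is not an envy arc in~$H$. \qed
\end{proof}

Let $P$ be a nonempty set of agents. We call $H'$ a \emph{$P$-improvement} of~$H$ if $c\in P$ whenever $b\prec'_a c$ holds but $b \prec_a c$ does not. We call it a \emph{$P$-modification} of~$H$ if in every such case $c\in P$ or $a\in P$. So in a $P$-modification, the members of $P$ may improve their houses and also change their own preferences freely.

\begin{corollary}
\label{cor:group}
Let $X$ be in the core of~$H$.
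\begin{itemize}
\item[(a)] If $H'$ is a $P$-modification of~$H$, then some core allocation of $H'$ protects a member of~$P$.
\item[(b)] If $H'$ is a $P$-improvement of~$H$, then the same allocation also protects every $p\in P$ whose house is rated in $H'$, by all agents, at least as high as each house in~$P$.
\end{itemize}
Such an allocation can be found in $O(|H'|)$ time.
\end{corollary}

\begin{proof}
If $X$ is in the core of $H'$, keep it. Otherwise take $X'$ and the arc $(q,c)$ of~$C$ from the previous proof. In case~(a) we have $q\in P$ or $c\in P$, and both agents are protected. In case~(b) we have $c\in P$, so Theorem~\ref{thm:main}(iii) with $a=q$ puts every such $p$ into~$W$. \qed
\end{proof}

A $p$-improvement in the sense of~\cite{SBF} is a $\{p\}$-improvement.\footnote{It is implicit in~\cite{SBF}, and needed in the proof given there, that an improvement of~$p$ does not make any house newly preferred to~$p$.} Hence \cite[Theorem~2]{SBF}, with its running time, is the case $P=\{p\}$ of Corollary~\ref{cor:group}. Taking $H$ to be a reported market and $H'$ the true one in part~(a), we also obtain the following.

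\begin{corollary}
\label{cor:manip}
Suppose that only the members of $P$ misreport their preferences, and let $X$ be in the core of the reported market. Then the true market has a core allocation in which some $a\in P$ receives $X(a)$ or a house that she truly prefers to~$X(a)$.
\end{corollary}

\subsection{Description of algorithm \algoHM{}.}

The algorithm maintains a set $W$ of \emph{active} agents and a permutation $Y$ of~$W$, starting from $W=N$ and $Y=X$. By the envy graph of~$Y$ we mean the graph on $W$ with arcs $(a,b)$ for $Y(a)\prec_a b$. A house $h\in W$ is \emph{wanted} if an arc of this graph enters it, and \emph{unwanted} otherwise. Every house $h\in W$ gets a \emph{taker} $\tau(h)\in W$. If $h$ is wanted, then $\tau(h)$ is any active agent who envies~$h$. If $h$ is unwanted, then $\tau(h)$ is its owner~$h$.

In each round, every active agent points to the taker of the house she currently holds, and houses are passed along one cycle of these pointers; see Algorithm~\ref{alg:hm}. Such a cycle exists because every active agent points to an active agent. Note that the algorithm does not trade along a blocking cycle.

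\begin{algorithm}[h]
\caption{Algorithm \algoHM{}}\label{alg:hm}
\begin{algorithmic}[1]
\State Set $W:=N$ and $Y:=X$.
\While{the envy graph of $Y$ contains a cycle}
\State Choose takers, and let $K$ be the set of agents on a cycle of the map $a\mapsto\tau(Y(a))$.
\State Simultaneously for all $a\in K$, give the house $Y(a)$ to its taker $\tau(Y(a))$.
\State Delete from $W$ each agent who has just received an unwanted house (necessarily her own).
\EndWhile
\State Compute a core allocation $X_R$ of the market restricted to $R=N\setminus W$.
\State \textbf{return} the assignment $X'$ that agrees with $Y$ on $W$ and with $X_R$ on $R$.
\end{algorithmic}
\end{algorithm}

\begin{example}
\label{ex}
Consider the preferences
\[ q:\ h,p,x; \qquad p:\ q,h; \qquad h:\ q; \qquad x:\ p, \]
and let $X(q)=x$, $X(x)=p$, $X(p)=h$, $X(h)=q$. The only blocking cycle is $(p,q)$. Letting $p$ and $q$ swap leads to an allocation blocked by $(q,h)$. TTC lets $q$ and $h$ swap and leaves $p$ with her own house, so $p$ loses.

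In \algoHM{}, house $x$ is unwanted, so $\tau(x)=x$, while $\tau(p)=q$. Hence $K=\{q,x\}$: agent $q$ takes house~$p$, and $x$ leaves with her own house. The remaining envy arcs are $(p,q)$ and $(q,h)$, so the algorithm stops. Agent $q$ gains, and $p$ still receives~$h$.
\end{example}

\subsection{Correctness of algorithm \algoHM{}.}

\begin{lemma}
\label{lem:round}
Suppose that $Y$ is a permutation of~$W$, and a round turns $(W,Y)$ into $(W',Y')$. Then $Y'$ is a permutation of~$W'$. Each agent $a\in K$ is either deleted or satisfies $Y(a)\prec_a Y'(a)$, and the agents outside $K$ stay active and keep their houses. The house owned by a deleted agent was unwanted at the start of the round.
\end{lemma}

\begin{proof}
The map $a\mapsto \tau(Y(a))$ permutes~$K$. So in line~4 each agent of $K$ gives away one house and receives one, nobody else is affected, and the result is a permutation of~$W$. Let $b\in K$ receive house~$h$, so that $b=\tau(h)$. If $h$ was wanted, then $Y(b)\prec_b h$, and $b$ stays active. Otherwise $b=h$, and $b$ is deleted. Thus only fixed points are deleted, which leaves a permutation of~$W'$. \qed
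\end{proof}

By Lemma~\ref{lem:round} and transitivity, the envy graph only loses arcs and vertices. Also, an agent $a$ belongs to $K$ in at most $|L(a)|$ rounds, since each time she either moves up within $L(a)$ or is deleted. So the algorithm terminates, and the sizes of the sets $K$ sum to at most~$|H|$.

\begin{lemma}
\label{lem:inv}
At the start and after each round, every $a\in W$ satisfies $X(a)\sq_a Y(a)$, and there is no $h\in N\setminus W$ with $Y(a)\prec_a h$.
\end{lemma}

\begin{proof}
Both claims hold initially, and the first is preserved by Lemma~\ref{lem:round}. For the second, let a round turn $(W,Y)$ into $(W',Y')$, and suppose $a\in W'$ and $Y'(a)\prec_a h$. Then $Y(a)\prec_a h$ by transitivity, so $h\in W$ by induction. Thus $h$ was wanted at the start of the round, and $h\in W'$ by Lemma~\ref{lem:round}. \qed
\end{proof}

\begin{lemma}
\label{lem:time}
Algorithm \algoHM{} can be implemented in $O(|H|)$ time.
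\end{lemma}

\begin{proof}
\emph{Envy arcs.} For each active $a$ we store $S(a)=\{h: Y(a)\sq_a h\}$. For each $h\in S(a)$ we count the arcs of $a$'s Hasse diagram that enter $h$ from $S(a)$. When $a$ moves to a house~$h'$, we repeatedly remove from $S(a)$ an element other than $h'$ whose count is zero, and update the counts. As the diagram is acyclic, what remains is exactly the set reachable from~$h'$, which is the new~$S(a)$. Each vertex and arc of the diagram is removed at most once. The houses envied by $a$ are those in $S(a)\setminus\{Y(a)\}$. So in total time $O(|H|)$ we can maintain, for each house, a doubly linked list of the active agents who envy it. This provides a taker in constant time.

\emph{The test in line 2.} We keep a copy of the envy graph from which vertices of in-degree zero are removed exhaustively. The copy is nonempty exactly when the envy graph has a cycle. Since the envy graph only shrinks, we resume the removals after each round, and handle each vertex and arc once.

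\emph{Finding $K$.} We keep a path $a_1,\dots,a_j$ with $a_{l+1}=\tau(Y(a_l))$ on a stack. We extend it, choosing takers as needed, until $\tau(Y(a_j))=a_i$ for some $i\le j$, and then pop $K=\{a_i,\dots,a_j\}$. After the round, $a_1,\dots,a_{i-1}$ are still active and hold the same houses. For $l\le i-2$, agent $a_{l+1}$ is still a valid taker of $Y(a_l)$: either she still envies it, or it is her own house and is still unwanted. So we continue from $a_{i-1}$, or from any active agent if the stack is empty. The number of pushes is at most $|N|$ plus the total size of the sets~$K$.

\emph{Line 6.} A topological sort of each Hasse diagram extends $\prec_a$ to a strict order on~$L(a)$. We run TTC on $R$ with these orders, which takes linear time~\cite{ACMM} and gives a core allocation for them~\cite{SS}. Each envy arc for the original preferences is an envy arc for the extended ones, so the result is a valid choice of~$X_R$. \qed
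\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $W$ be the final set of active agents and $X'$ the output. By Lemmas~\ref{lem:round} and~\ref{lem:inv}, $X'$ protects all agents of $W$, and (ii) holds. The envy graph of $X'$ has no cycle inside $W$ by the stopping rule, no cycle inside $R$ by the choice of~$X_R$, and no arc from $W$ to~$R$. Hence $X'$ is in the core.

Since $X$ is not in the core, at least one round is performed. Let $(W_0,Y_0)$ be the state at the start of the \emph{last} round, and let $C$ be any cycle in the envy graph of~$Y_0$. Every agent $a$ on $C$ has $X(a)\sq_a Y_0(a)\prec_a C(a)$, so $C$ blocks~$X$. Every house on $C$ is wanted, so by Lemma~\ref{lem:round} no agent on $C$ is deleted in this round. Thus $C$ lies in~$W$. After the round $C$ is no longer a cycle of the envy graph, so some agent $a$ on $C$ has changed her house. Then $X(a)\sq_a Y_0(a)\prec_a X'(a)$, which proves~(i).

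If $a$ is on $C$ and rates $b$ at least as high as $C(a)$, then $Y_0(a)\prec_a b$. So $b\in W_0$ by Lemma~\ref{lem:inv}, and $b$ is wanted in the last round. Hence $b\in W$, proving~(iii).

The running time follows from Lemma~\ref{lem:time}; to find $C$, undo the last round and search the envy graph of~$Y_0$. \qed
\end{proof}

\section{The limits of protection.}
\label{sec:limits}

We now show that, for strict preferences, Theorem~\ref{thm:main} says everything that can be inferred from a given digraph of blocking cycles. The only other constraint is the obvious one: someone on each blocking cycle must gain.

\begin{theorem}
\label{thm:exact}
Let $D$ be a loopless digraph that contains a cycle, and let its vertex set $V$ be partitioned into possibly empty sets $V^+$, $V^0$ and~$V^-$. The following are equivalent.
\begin{itemize}
\item[(a)] There is a housing market with strict preferences on a superset of~$V$, and an allocation~$X$, with the following properties. The envy graph of $X$ induces $D$ on~$V$ and has no further cycles. The core consists of a single allocation, in which the agents of $V^+$ gain, those of $V^0$ receive the same house as in~$X$, and those of $V^-$ lose.
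\item[(b)] The set $V^+$ meets every cycle of~$D$. Moreover, some set $U\subseteq V^+\cup V^0$ contains a cycle of~$D$ and all out-neighbors of the vertices in $U\cap V^0$.
\end{itemize}
\end{theorem}

\begin{proof}
``(a)$\Rightarrow$(b)'': No cycle of $D$ blocks the core allocation. As preferences are strict, each cycle therefore contains an agent who gains. Take $W$ from Theorem~\ref{thm:main} and let $U=W\cap V$. By~(i), $U$ avoids $V^-$ and contains a cycle of~$D$. An agent of $U\cap V^0$ still envies her out-neighbors in~$D$, so these lie in $U$ by~(ii).

``(b)$\Rightarrow$(a)'': Fix a cycle $C$ of $D$ within~$U$ and a topological order of $D-V^+$. Let $u_1,\dots,u_m$ be the vertices of $V^-$ in this order, and let $V^+=\{v_1,\dots,v_k\}$; here $m\ge0$ and $k\geq 1$. Add an agent $x_u$ for each $u\in V^-$, and agents $h_v,x_v,y_v$ for each $v\in V^+$. In~$X$, the agents of $V^0$ keep their own houses, and every other agent receives the house of her successor on the cycle
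\[ (u_1,x_{u_1},\ \dots,\ u_m,x_{u_m},\ h_{v_1},v_1,x_{v_1},y_{v_1},\ \dots,\ h_{v_k},v_k,x_{v_k},y_{v_k}). \]
The preferences are as follows, where $[\Gamma(a)]$ lists, in any order, the out-neighbors of $a$ in~$D$ that do not appear earlier in her list.
\[
\begin{array}{ll@{\qquad}l}
v: & h_v,\ C(v),\ y_v,\ [\Gamma(v)],\ x_v & \text{for $v\in V^+$, omitting $C(v)$ if $v$ is not on $C$;}\\
u: & [\Gamma(u)],\ x_u & \text{for $u\in V^-$;}\\
w: & [\Gamma(w)] & \text{for $w\in V^0$;}\\
h_v: & v & \text{for $v\in V^+$;}\\
y_v: & X(y_v),\ v & \text{for $v\in V^+$;}\\
x_a: & X(x_a) & \text{for $a\in V^+\cup V^-$.}
\end{array}
\]
All added agents get their top choice in~$X$, so they lie on no blocking cycle, and the envy graph induces $D$ on~$V$. Let $Z$ be any core allocation. Call $v\in V^+$ \emph{settled} if $Z(v)=h_v$, and say that an agent \emph{trades} if she does not keep her own house in~$Z$. We determine $Z$ in five steps.

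\smallskip
\emph{Step 1: $Z(h_v)=v$ for each $v\in V^+$.} Otherwise $h_v$ keeps her own house, and $(v,h_v)$ blocks~$Z$.

\smallskip
\emph{Step 2: no agent of $U\cap V^0$ trades.} Such an agent can only trade for an out-neighbor. This out-neighbor lies in~$U$, and by Step~1 not in~$V^+$, so it is again a trading agent of $U\cap V^0$. Repeating this would give a cycle of $D$ that avoids~$V^+$.

\smallskip
\emph{Step 3: if $v\in V^+$ is not settled, then $Z(v)\in\{x_v,y_v\}$ and $Z(y_v)=X(y_v)$.} By Steps~1 and~2, $v$ receives no house of~$U$, so she does not receive $C(v)$. Suppose that $Z(v)\notin\{x_v,y_v\}$. House $x_v$ is acceptable only to $v$ and $x_v$, so $x_v$ keeps it. House $y_v$ is acceptable only to $v$, $x_v$ and~$y_v$, so $y_v$ keeps it. But then $(v,y_v)$ blocks~$Z$. Hence $Z(v)\in\{x_v,y_v\}$. In both cases $y_v$ trades, because $Z(v)=x_v$ forces $Z(x_v)=y_v$. House $v$ goes to~$h_v$, so $Z(y_v)=X(y_v)$.

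\smallskip
\emph{Step 4: if an agent of $B=V^0\cup V^-\cup\{x_u:u\in V^-\}$ trades, then $v_1$ is not settled.} Order $B$ by the topological order, inserting each $x_u$ directly after~$u$. By Step~1, a trading agent of $B$ receives a house that comes later in this order, except that $x_{u_m}$ receives~$h_{v_1}$. Following $Z$ from a trading agent of~$B$, we must therefore reach $x_{u_m}$, and $Z(x_{u_m})=h_{v_1}$.

\smallskip
\emph{Step 5: all agents of $V^+$ are settled.} Suppose that $v_i$ is not. If $i<k$, then $y_{v_i}$ receives $h_{v_{i+1}}$ by Step~3, so $v_{i+1}$ is not settled. If $i=k$, then $y_{v_k}$ receives $h_{v_1}$ or~$u_1$, so $v_1$ is not settled; in the second case we use Step~4. Hence no agent of $V^+$ is settled. By Steps~2 and~3, every agent $a$ on $C$ now prefers $C(a)$ to $Z(a)$, a contradiction.

\smallskip
So in $Z$ each $v\in V^+$ swaps with~$h_v$. By Step~4 no agent of $B$ trades, and as in Step~3, the agents $x_v$ and $y_v$ keep their houses. The core is nonempty, so it consists of this allocation. In it the agents of $V^+$ gain, those of $V^0$ keep their own houses as in~$X$, and each $u\in V^-$ drops from $x_u$ to her own house. \qed
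\end{proof}

\begin{corollary}
\label{cor:tight}
The following hold even for strict preferences.
\begin{itemize}
\item[(a)] For each $\ell\ge2$ there is an allocation with a unique blocking cycle, of length~$\ell$, such that in every core allocation only one agent on this cycle gains.
\item[(b)] If a vertex $p$ misses some cycle of a loopless digraph~$D$, then there is an allocation whose blocking cycles are those of~$D$ and for which $p$ loses in every core allocation.
\item[(c)] For each $k\geq 1$ there are a market~$H$, a core allocation $X$ of~$H$, and a $P$-improvement $H'$ with $|P|=k$, such that in every core allocation of $H'$, no member of $P$ gains and $k-1$ of them lose.
\end{itemize}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:exact}. For~(a), let $D$ be a cycle, let $V^+$ be one of its vertices, and set $V^0=V\setminus V^+$ and $U=V$. For~(b), set $V^-=\{p\}$ and $U=V^+=V\setminus\{p\}$. For~(c), let $D$ consist of disjoint cycles $(p_i,q_i)$, $i=1,\dots,k$. Set $V^+=\{q_1,\dots,q_k\}$, $V^0=\{p_1\}$, $V^-=\{p_2,\dots,p_k\}$ and $U=\{p_1,q_1\}$, and let $H'$ be the resulting market. Obtain $H$ by moving each $p_i$ to the very bottom of $q_i$'s order. Then $X$ is in the core of~$H$, and $H'$ is a $\{p_1,\dots,p_k\}$-improvement of~$H$. \qed
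\end{proof}

The definitions of the core and of improvement also make sense for preference relations that are merely acyclic. There the guarantee fails already for a single agent.

\begin{proposition}
\label{prop:acyclic}
For acyclic preferences, an improvement of $p$ in the eyes of one agent can make $p$ lose in every core allocation, although the new core is nonempty.
\end{proposition}

\begin{proof}
Take five agents with $p:q,h$; $\;h:q$; $\;w:q$; and $x:p$. In~$H$, agent $q$ ranks her own house below all others and $h$ above all others, and her only further comparison is $p\prec_q w$. Let $X(p)=h$, $X(h)=q$, $X(q)=x$, $X(x)=p$ and $X(w)=w$. The envy arcs are $(p,q)$, $(w,q)$ and $(q,h)$, so $X$ is in the core. Let $H'$ add the single comparison $x\prec'_q p$. The relation $\prec'_q$ is acyclic, but $x\prec'_q w$ does not hold.

The allocation in which only $q$ and $h$ swap is in the core of~$H'$. Let $Z$ be any core allocation of~$H'$. Then $Z(h)=q$, as otherwise $(q,h)$ blocks, and hence $Z(w)=w$. If $p$ does not lose, then $Z(p)=h$, so $Z(q)\in\{x,p\}$. If $Z(q)=x$, then $(q,p)$ blocks~$Z$, and if $Z(q)=p$, then $(q,w)$ does. \qed
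\end{proof}

\section{Protecting a blocking pair in \SR{}.}
\label{sec:SR}

An instance of \SR{} is a housing market with strict preferences in which only pairs may trade. Two distinct agents are \emph{neighbors} if they find each other acceptable; let $E$ be the set of such pairs. A \emph{matching} is an involution $M$ of $N$ in which $M(a)$ is either $a$ or a neighbor of~$a$. A pair $\{a,b\}\in E$ \emph{blocks} $M$ if $M(a)\prec_a b$ and $M(b)\prec_b a$, and $M$ is \emph{stable} if no pair blocks it.

A \emph{stable partition} is a permutation $\pi$ of~$N$, with each $\pi(a)$ equal to $a$ or a neighbor of~$a$, such that
\begin{itemize}
\item[(P1)] $\pi^{-1}(a)\sq_a\pi(a)$ for every agent~$a$, and
\item[(P2)] no pair $\{a,b\}\in E$ satisfies both $\pi^{-1}(a)\prec_a b$ and $\pi^{-1}(b)\prec_b a$.
\end{itemize}
It can be read as a half-matching in which $a$ spends half of her time with $\pi(a)$ and half with $\pi^{-1}(a)$. The stable matchings are the stable partitions that are involutions. Tan~\cite{Tan} proved that every instance has a stable partition, and that an instance has a stable matching if one of its stable partitions has no odd cycle of length at least~3. Given a matching~$M$, we say that $\pi$ \emph{protects} $a$ if $M(a)\sq_a\pi^{-1}(a)$. By (P1), both partners of $a$ are then at least as good as~$M(a)$. We call $\pi$ \emph{good} if it protects both members of some pair that blocks~$M$.

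\begin{theorem}
\label{thm:SR}
Let $M$ be an unstable matching in an instance $H$ of \SR{} with strict preferences.
\begin{itemize}
\item[(a)] If $H$ has a stable matching, then it has a good one, which can be found in polynomial time.
\item[(b)] If $H$ has no stable matching, then every stable partition of $H$ is good.
\end{itemize}
\end{theorem}

If $M$ is stable in $H$ and is still a matching in a $P$-modification $H'$, then every pair that blocks $M$ in $H'$ meets~$P$. So Theorem~\ref{thm:SR} yields the following.

\begin{corollary}
\label{cor:SR}
Let $M$ be stable in~$H$, and let $H'$ be a $P$-modification of $H$ in which $M$ is still a matching, with strict preferences in both instances. If $H'$ has a stable matching, then one of its stable matchings protects a member of~$P$. Otherwise, each of its stable partitions protects a member of~$P$.
\end{corollary}

For $P=\{p\}$, this allows $p$ to rise in many lists at once. Applying \cite[Theorem~4]{SBF} one list at a time would require each intermediate instance to have a stable matching.

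\subsection{Description of algorithm \algoSR{}.}

Start with any stable matching~$S$, found by Irving's algorithm~\cite{Irving}. While $S$ is not good, do the following.
\begin{enumerate}
\item Let $B$ be the set of agents not protected by~$S$, and let $A=M(B)$.
\item For each $a\in A$, let $s(a)$ be the neighbor $c$ that $a$ likes most among those with $S(c)\prec_c a$.
\item Let $K\subseteq A$ be the set of agents on a cycle of the map $a\mapsto S(s(a))$. Replace the pairs $\{a,S(a)\}$, $a\in K$, by the pairs $\{a,s(a)\}$, $a\in K$.
\end{enumerate}

\subsection{Correctness of algorithm \algoSR{}.}

\begin{lemma}
\label{lem:bad}
Let $\pi$ be a stable partition that is not good, and let $B$ be the set of agents it does not protect. Then $B\neq\emptyset$, $M(B)\cap B=\emptyset$, and $\pi(B)=M(B)$. Moreover, every cycle of $\pi$ of length at least~3 is even.
\end{lemma}

\begin{proof}
Some pair blocks~$M$, and every such pair meets~$B$, so $B\ne\emptyset$. Let $b\in B$ and $a=M(b)$. Since $\pi^{-1}(b)\prec_b a$, agent $a$ is a neighbor of~$b$, and (P2) gives $M(a)=b\sq_a\pi^{-1}(a)$. Thus $a\notin B$.

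We claim that $c=\pi^{-1}(a)$ lies in~$B$. Suppose not. Then $c\ne b$, so $M(a)\prec_a c$ and $M(c)\neq a$. Also $M(c)\sq_c\pi^{-1}(c)\sq_c\pi(c)=a$. So $\{a,c\}$ blocks $M$ and avoids~$B$, a contradiction. Hence the permutation $\pi^{-1}\circ M$ maps $B$ into, and therefore onto, itself. This means $\pi(B)=M(B)$.

Now let $a$ lie on a cycle of $\pi$ of length at least~3, and let $c=\pi(a)$. If $a\in B$, then $c\in M(B)$, so $c\notin B$. If $a\notin B$, then $M(a)\sq_a\pi^{-1}(a)\prec_a c$, so $M(c)\ne a$. In this case $c\in B$, since otherwise $M(c)\sq_c\pi^{-1}(c)=a$, and $\{a,c\}$ would block $M$ and avoid~$B$. So the cycle alternates between $B$ and its complement. \qed
\end{proof}

\begin{lemma}
\label{lem:rot}
If $S$ is a stable matching that is not good, then Steps~1--3 are well defined and produce a stable matching~$S'$. It protects all agents of~$K$, gives better partners than $S$ to the agents of the nonempty set $S(K)\subseteq B$, and agrees with $S$ on all other agents.
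\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bad}, $A=S(B)$ is nonempty and disjoint from~$B$. Let $a\in A$. The agent $M(a)\in B$ prefers $a$ to her partner in~$S$, so $s(a)$ exists and $M(a)\sq_a s(a)$. If $c=s(a)$ were not in~$B$, then $M(a)\prec_a c$ and $M(c)\sq_c S(c)\prec_c a$, so $\{a,c\}$ would block $M$ and avoid~$B$. Hence $s(a)\in B$, and $a\mapsto S(s(a))$ maps $A$ into itself. So $K$ exists, and $s$ is a bijection from $K$ onto $S(K)\subseteq B$. It follows that $S'$ is a matching that treats the agents as claimed.

Suppose that $\{a,c\}$ blocks~$S'$. Agents outside $K$ do at least as well in $S'$ as in the stable matching~$S$, so we may assume $a\in K$. If $c\notin K$, then $S(c)\sq_c S'(c)\prec_c a$ and $s(a)\prec_a c$, contradicting the choice of~$s(a)$. If $c\in K$, then $S'$ protects both agents, so $\{a,c\}$ blocks~$M$. But this pair lies in $A$ and so avoids~$B$, a contradiction. \qed
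\end{proof}

\begin{proof}[of Theorem~\ref{thm:SR}]
Part (b) follows from the last claim of Lemma~\ref{lem:bad} and Tan's theorem. For~(a), count the ordered pairs $(a,c)$ of neighbors with $S(a)\prec_a c\sq_a M(a)$. Exactly the unprotected agents $a$ contribute to this number, so by Lemma~\ref{lem:rot} it decreases in each iteration. Thus \algoSR{} reaches a good stable matching within $2|E|$ iterations, each of which takes polynomial time. \qed
\end{proof}

\section{Summary and further research.}
\label{sec:summary}

Table~\ref{tab} compares our guarantees with those of~\cite{SBF}. They do not extend to the remaining variants with bounded cycles. Bir\'o et al.~\cite{BKKV} showed that the core fails to respect improvement for pairwise exchanges with ties, and also when cycle lengths are bounded by a constant of at least~3.

\begin{table}[h]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
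\toprule
Situation & Protected in \cite{SBF} & Protected here\\
\midrule
One house $p$ improves & $p$ & a whole blocking cycle through $p$\\
A set $P$ of houses improves & -- & a blocking cycle meeting $P$\\
\quad and they become equally good & -- & all of $P$\\
Arbitrary change, or arbitrary $X$ & -- & a whole blocking cycle\\
Roommates, with a stable matching & $p$, if one list changes & a blocking pair\\
Roommates, without one & -- & a blocking pair, in every stable partition\\
\bottomrule
\end{tabular}
\medskip
\caption{Who can be protected when the given allocation or matching is blocked.}
\label{tab}
\end{table}

Our algorithms use the old allocation as an input. For weak orders, TTC with fixed tie-breaking selects from the core and respects improvement without such memory~\cite{Ehlers}. We do not know whether any single-valued rule does so for all partial orders. It would also be interesting to extend Theorem~\ref{thm:SR} to the case where the starting point is itself a half-matching.

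\end{document}
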